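\documentclass[a4paper,12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\hd}{hdeg}
\newcommand{\pd}{\operatorname{p.d.}}
\newcommand{\id}{\operatorname{i.d.}}
\newcommand{\fd}{\operatorname{fin.dim}}
\newcommand{\Fd}{\operatorname{Fin.dim}}
\newcommand{\bDelta}{\overline{\Delta}}
\newcommand{\bnabla}{\overline{\nabla}}
\newcommand{\kk}{\Bbbk}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Dbl}{\mathcal{A}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
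\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{The finitistic dimension of properly stratified algebras with duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when the finitistic dimension of a properly stratified algebra with a simple preserving duality is twice the projective dimension of the characteristic tilting module $T$. The equality holds whenever the Ringel dual is properly stratified and, more generally, whenever every simple module embeds into a module of finite projective dimension. This strengthens a theorem of Frisk and Mazorchuk. For connected algebras we find all possible triples formed by the finitistic dimension, the finitistic $\Delta$-filtration dimension and the projective dimension of $T$. In particular, we disprove Mazorchuk's corrected version of the Mazorchuk--Parker conjecture. Finally, we show that no algorithm decides whether the equality holds, even for algebras with three simple modules.
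\end{abstract}

\section{Introduction}\label{s1}

Standardly stratified algebras have finite finitistic dimension, see \cite{AHLU2}, and much work has gone into reading off its value from the characteristic tilting module $T$. For a properly stratified algebra $A$ with a simple preserving duality, Mazorchuk and Parker conjectured in \cite{MP} that
\begin{equation}\label{eqMP}
\fd(A)=2\pd(T).
\end{equation}
Mazorchuk and Ovsienko proved this in \cite{MO} for algebras whose tilting modules are cotilting. By \cite{CM}, these are exactly the Gorenstein algebras of the class. The most general result known to us is due to Frisk and Mazorchuk. If the Ringel dual $R$ of $A$ is properly stratified, then $\fd(A)=2\pd(T^{(R)})$, where $T^{(R)}$ is the characteristic tilting $R$-module, see \cite[Theorem~19]{FM}. If, in addition, $R$ has a simple preserving duality, then \eqref{eqMP} holds, see \cite[Proposition~24]{FM}. This additional assumption is not automatic, see \cite[Subsection~9.3]{FM}.

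In general \eqref{eqMP} fails, as was shown in \cite[Section~4]{Ma}. What remains true, by \cite{MP,Ma}, is the chain of inequalities
\begin{equation}\label{eqchain}
2\fd_\Delta(A)\leq\fd(A)\leq\fd_\Delta(A)+\pd(T)\leq 2\pd(T),
\end{equation}
where $\fd_\Delta(A)$ is the finitistic $\Delta$-filtration dimension. The \emph{corrected conjecture} of \cite[Section~4]{Ma} asserts that the middle inequality is always an equality. The first two questions of \cite[Section~6]{Ma} ask how far apart $\fd_\Delta(A)$ and $\pd(T)$ can be, and when $\pd(T)=\pd(T^{(R)})$.

We settle this conjecture, and both questions for algebras with duality. In Sections~\ref{s4}, \ref{s6} and \ref{s7} we prove the following.
\begin{enumerate}[(i)]
\item\label{i1} Formula \eqref{eqMP} holds if every simple $A$-module embeds into a module of finite projective dimension. This covers all cases where $R$ is properly stratified, with no duality on $R$, and then $\pd(T)=\pd(T^{(R)})$. The duality on $A$ can be replaced by a numerical condition (Theorem~\ref{tmain} and Corollary~\ref{cringel}).
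\item\label{i2} Formula \eqref{eqMP} holds if and only if one explicit module $Y$ has a non-zero homomorphism to a module of finite projective dimension (Theorem~\ref{tcrit}).
\item\label{i3} The triples $(b,n,f)=(\fd_\Delta(A),\pd(T),\fd(A))$ which occur for connected algebras are exactly those satisfying $\max\{n,2b\}\leq f\leq n+b$. In particular, the corrected conjecture is false (Theorem~\ref{trange}).
\item\label{i4} No algorithm decides whether \eqref{eqMP} holds, even if $A$ has three simple modules and $\pd(T)=2$. For such algebras the little and the big finitistic dimensions can differ (Corollary~\ref{cundec}).
\end{enumerate}
By \eqref{i4}, the criterion in \eqref{i2} cannot be replaced by a finite test. Such a test does exist for $\pd(T)\leq 1$, so the numbers in \eqref{i4} are the smallest possible.

The proofs in \cite{MO,FM} use minimal complexes of tilting modules. We use instead the filtration of $A$ by stratifying ideals and a parity argument, see Section~\ref{s3}. This also works for infinite-dimensional modules. The embedding condition in \eqref{i1} occurs in the Auslander--Green criterion for strong tilting modules, see \cite[Observation~3.5]{HNS}. The idea of embedding the simple modules and comparing the top extension groups is used in \cite[Section~5]{Ma} to bound the injectively defined finitistic dimension.

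The algebras for \eqref{i3} and \eqref{i4} come from a variant, given in Section~\ref{s5}, of the dual extensions studied in \cite{DX,Ko}. For \eqref{i4} we encode finitely presented algebras by homogenizing their relations as in \cite{NRS}, and apply a theorem of Bridson and Wilton \cite{BW}. The same encoding is one step in the recent counterexample \cite{OA} to the finitistic dimension conjecture. Algebras with different little and big finitistic dimensions were first found in \cite{HZ}, see also \cite{Sm}. Section~\ref{s8} contains examples which delimit the results, and the Appendix contains a lemma on local algebras.

\section{Notation}\label{s2}

\subsection{General conventions}\label{s2.1}

We work over an algebraically closed field $\kk$ and put $\DD=\Hom_\kk({}_-,\kk)$. All algebras are basic and finite-dimensional, except for the finitely presented algebras $\Gamma$ of Section~\ref{s7}. Modules are finite-dimensional left modules unless stated otherwise. We speak of an \emph{arbitrary} module when infinite dimension is allowed. The supremum of all finite projective dimensions is denoted by $\fd(A)$ if taken over modules, and by $\Fd(A)$ if taken over arbitrary modules. We write $\Omega$ for the syzygy. Paths in quivers are read from left to right, so an arrow from $\lambda$ to $\mu$ lies in $e_\lambda Ae_\mu$.

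Complexes are graded homologically and vanish in negative degrees. For a complex $\mathcal{X}$ we put $\hd(\mathcal{X})=\sup\{i\,|\,H_i(\mathcal{X})\neq 0\}$, with $\sup\varnothing=-\infty$. Arbitrary modules have minimal projective resolutions, so
\[
\pd(M)=\sup\{i\,|\,\Tor^A_i(A/\rad A,M)\neq 0\}.
\]

\subsection{Properly stratified algebras}\label{s2.2}

Let $e_\lambda$, $\lambda\in\Lambda=\{1<\dots<m\}$, be a complete set of primitive orthogonal idempotents of $A$, and let $L(\lambda)$ be the simple modules. Put $I_\lambda=A(e_\lambda+\dots+e_m)A$, $I_{m+1}=0$ and
\[
\Delta(\lambda)=(A/I_{\lambda+1})e_\lambda,\qquad
\Delta'(\lambda)=e_\lambda(A/I_{\lambda+1}),\qquad
B_\lambda=e_\lambda(A/I_{\lambda+1})e_\lambda .
\]
The algebra $B_\lambda$ is local. A prime always marks a right $A$-module. We put $\bDelta{}'(\lambda)=\kk\otimes_{B_\lambda}\Delta'(\lambda)$, $\nabla(\lambda)=\DD\Delta'(\lambda)$ and $\bnabla(\lambda)=\DD\bDelta{}'(\lambda)$. A symbol without the argument $\lambda$, such as $L$, $L'$ or $\Delta$, denotes the direct sum over $\Lambda$.

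The algebra $A$ is \emph{properly stratified} if ${}_AA$ is filtered by the modules $\Delta(\lambda)$ and $A_A$ is filtered by the modules $\Delta'(\lambda)$. We need the following standard facts about such algebras, see \cite{CPS,Dl,AHLU} and \cite[Section~1]{CM}.
\begin{enumerate}[(F1)]
\item The modules $\Delta(\lambda)$ and $\Delta'(\lambda)$ are free over $B_\lambda$, and multiplication gives an isomorphism of bimodules $\Delta(\lambda)\otimes_{B_\lambda}\Delta'(\lambda)\cong I_\lambda/I_{\lambda+1}$.
\item The numbers $\pd(\Delta(\lambda))$ and $\id(\nabla(\lambda))=\pd(\Delta'(\lambda))$ are finite. Further, $\Tor^A_i(\Delta'(\lambda),\Delta(\mu))=0$ unless $i=0$ and $\lambda=\mu$.
\item The category $\F(\Delta)$ of modules filtered by the $\Delta(\lambda)$ consists of all $M$ with $\Ext^1_A(M,\bnabla)=0$. The \emph{characteristic tilting module} $T=\oplus_\lambda T(\lambda)$ lies in $\F(\Delta)$ and satisfies $\Ext^1_A(\F(\Delta),T)=0$ and $\pd(T)=\pd(\Delta)$. Every module in $\F(\Delta)$ embeds into a module in $\add(T)$ with cokernel in $\F(\Delta)$.
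\end{enumerate}
The \emph{Ringel dual} of $A$ is $R=\End_A(T)$.

A \emph{simple preserving duality} is a $\kk$-linear contravariant self-equivalence of the category of $A$-modules which fixes all simple modules up to isomorphism. Since $A$ is basic, such a duality exists if and only if $A$ has an anti-automorphism $\sigma$ fixing all $e_\lambda$. Twisting by $\sigma$ turns an arbitrary left module $M$ into a right module $M^\sigma$. We have $\Delta(\lambda)^\sigma\cong\Delta'(\lambda)$, and hence
\begin{equation}\label{eqdual}
\pd(\Delta(\lambda))=\id(\nabla(\lambda)),\qquad
\Tor^A_i(M^\sigma,\Delta(\lambda))\cong\Tor^A_i(\Delta'(\lambda),M).
\end{equation}

\subsection{Filtration dimensions}\label{s2.3}

Let $A$ be properly stratified. For an arbitrary left module $M$ and an arbitrary right module $X$ put
\[
d_\lambda(M)=\sup\{i\,|\,\Tor^A_i(\bDelta{}'(\lambda),M)\neq 0\},\qquad
c_\lambda(X)=\sup\{i\,|\,\Tor^A_i(X,\Delta(\lambda))\neq 0\}.
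\]
We have $c_\lambda(X)\leq\pd(\Delta(\lambda))$, with equality for $X=L'$. Define
\[
\dim_\Delta(M)=\max_\lambda d_\lambda(M)=\sup\{i\,|\,\Ext^i_A(M,\bnabla)\neq 0\}.
\]
For a non-zero module $M$ this is the least length of a resolution of $M$ by modules from $\F(\Delta)$, see \cite[Lemma~1]{MP}. The supremum of $\dim_\Delta(M)$ over all modules of finite projective dimension is $\fd_\Delta(A)$.

\section{Computing $\Tor$ along the stratification}\label{s3}

In this section $A$ is properly stratified. All our estimates come from the next statement.

\begin{proposition}\label{pkey}
Let $M$ be an arbitrary left module such that $d_\lambda(M)<\infty$ for all $\lambda$, and let $X$ be an arbitrary right module. Put $s_\lambda=d_\lambda(M)+c_\lambda(X)$ and $s=\max_\lambda s_\lambda$.
\begin{enumerate}[(a)]
\item\label{key1} $\Tor^A_i(X,M)=0$ for all $i>s$.
\item\label{key2} If $s\neq-\infty$ and no $s_\lambda$ equals $s-1$, then $\Tor^A_s(X,M)\neq 0$.
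\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mathcal{P}$ and $\mathcal{Q}$ be projective resolutions of $M$ and $X$ respectively. The complexes $\mathcal{G}_\lambda=\mathcal{Q}\otimes_AI_\lambda\otimes_A\mathcal{P}$ form a decreasing filtration of $\mathcal{G}_1=\mathcal{Q}\otimes_A\mathcal{P}$. By (F1),
\[
\mathcal{G}_\lambda/\mathcal{G}_{\lambda+1}\cong
\big(\mathcal{Q}\otimes_A\Delta(\lambda)\big)\otimes_{B_\lambda}
\big(\Delta'(\lambda)\otimes_A\mathcal{P}\big).
\]
The first factor has $\hd$ equal to $c_\lambda(X)$. The second factor is a complex of free $B_\lambda$-modules. Applying $\kk\otimes_{B_\lambda}{}_-$ to it gives $\bDelta{}'(\lambda)\otimes_A\mathcal{P}$, which has $\hd$ equal to $d_\lambda(M)$. Lemma~\ref{lapp} now gives
\[
\hd(\mathcal{G}_\lambda/\mathcal{G}_{\lambda+1})=s_\lambda,
\]
and \eqref{key1} follows.

For \eqref{key2}, take the largest $\lambda$ with $s_\lambda=s$. Then $s_\mu\leq s-2$ for all $\mu>\lambda$, so $H_{s-1}(\mathcal{G}_{\lambda+1})=0$. Hence $H_s(\mathcal{G}_\lambda)$ surjects onto $H_s(\mathcal{G}_\lambda/\mathcal{G}_{\lambda+1})\neq 0$. Since $H_{s+1}(\mathcal{G}_1/\mathcal{G}_\lambda)=0$, the space $H_s(\mathcal{G}_\lambda)$ embeds into $H_s(\mathcal{G}_1)=\Tor^A_s(X,M)$.
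\end{proof}

\begin{corollary}\label{cbounds}
An arbitrary module $M$ has finite projective dimension if and only if $\dim_\Delta(M)<\infty$. In this case the following holds.
\begin{enumerate}[(a)]
\item\label{b1} $d_\lambda(M)=\sup\{i\,|\,\Tor^A_i(\Delta'(\lambda),M)\neq 0\}\leq\id(\nabla(\lambda))$.
\item\label{b2} $\pd(M)\leq\max_\lambda\big(d_\lambda(M)+\pd(\Delta(\lambda))\big)$.
\item\label{b3} If $A$ has a simple preserving duality, then $\pd(M)\geq 2\dim_\Delta(M)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Clearly $\dim_\Delta(M)\leq\pd(M)$. The converse implication and \eqref{b2} follow from Proposition~\ref{pkey}\eqref{key1} with $X=L'$. Statement \eqref{b1} is Lemma~\ref{lapp} applied to $\mathcal{Y}=B_\lambda$ and $\mathcal{X}=\Delta'(\lambda)\otimes_A\mathcal{P}$.

For \eqref{b3} we may assume $M\neq 0$. By \eqref{eqdual} and \eqref{b1} we have $c_\lambda(M^\sigma)=d_\lambda(M)$. For $X=M^\sigma$ every $s_\lambda$ is therefore even or equal to $-\infty$, and $s=2\dim_\Delta(M)$. Proposition~\ref{pkey}\eqref{key2} gives $\Tor^A_s(M^\sigma,M)\neq 0$.
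\end{proof}

For finite-dimensional modules this recovers \eqref{eqchain}. In that case \eqref{b3} is due to \cite{MO} and \cite[Subsection~3.4]{Ma}, where it is proved using tilting complexes.

\section{When is $\fd(A)$ equal to $2\pd(T)$?}\label{s4}

\subsection{Embedding the simple modules}\label{s4.1}

The following theorem assumes no duality.

\begin{theorem}\label{tmain}
Let $A$ be a properly stratified algebra such that every simple module embeds into a module of finite projective dimension. Put
\[
s_\lambda=\pd(\Delta(\lambda))+\id(\nabla(\lambda)),\qquad s=\max_\lambda s_\lambda .
\]
\begin{enumerate}[(a)]
\item\label{m1} $\fd_\Delta(A)=\id(\nabla)$.
\item\label{m2} If no $s_\lambda$ equals $s-1$, then $\fd(A)=\Fd(A)=s$.
\item\label{m3} If $\pd(\Delta(\lambda))=\id(\nabla(\lambda))$ for all $\lambda$, in particular if $A$ has a simple preserving duality, then
\[
\fd(A)=\Fd(A)=2\pd(T).
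\]
\end{enumerate}
\end{theorem}

\begin{proof}
Corollary~\ref{cbounds} gives $\fd_\Delta(A)\leq\id(\nabla)$ and $\Fd(A)\leq s$. Choose a module $M$ of finite projective dimension which contains $L$. Fix $\lambda$ and put $l=\id(\nabla(\lambda))=\pd(\Delta'(\lambda))$. We have an exact sequence
\[
0=\Tor^A_{l+1}(\Delta'(\lambda),M/L)\to\Tor^A_l(\Delta'(\lambda),L)\to\Tor^A_l(\Delta'(\lambda),M),
\]
whose middle term is non-zero. By Corollary~\ref{cbounds}\eqref{b1}, $d_\lambda(M)=\id(\nabla(\lambda))$. This holds for every $\lambda$, which proves \eqref{m1}.

It also shows that $d_\lambda(M)+c_\lambda(L')=s_\lambda$. Under the assumption of \eqref{m2}, Proposition~\ref{pkey}\eqref{key2} gives $\Tor^A_s(L',M)\neq 0$. Thus $\pd(M)\geq s$, proving \eqref{m2}. In \eqref{m3} all $s_\lambda$ are even and $s=2\pd(\Delta)=2\pd(T)$, so \eqref{m2} applies.
\end{proof}

\begin{corollary}\label{cringel}
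Let $A$ be a properly stratified algebra whose Ringel dual $R$ is properly stratified. Then Theorem~\ref{tmain} applies to $A$, and $\pd(T^{(R)})=\id(\nabla)$. If $A$ has a simple preserving duality, then
\[
\fd(A)=2\pd(T)=2\pd(T^{(R)}).
\]
\end{corollary}

\begin{proof}
By \cite[Propositions~8 and~9]{FM}, there is a module $H$ of finite projective dimension which contains $\bnabla$, and hence $L$. So Theorem~\ref{tmain} applies. By \cite[Subsection~3.4]{Ma}, we have $\pd(T^{(R)})=\fd_\Delta(A)$ whenever $A$ and $R$ are properly stratified. It remains to use Theorem~\ref{tmain}\eqref{m1} and \eqref{m3}.
\end{proof}

Thus, when $A$ and $R$ are properly stratified, $\pd(T)=\pd(T^{(R)})$ holds if and only if $\pd(\Delta)=\id(\nabla)$. This answers Question~2 of \cite[Section~6]{Ma} for properly stratified algebras. Theorem~\ref{tmain} also covers algebras whose Ringel dual is not properly stratified, see Subsection~\ref{s8.1}.

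\subsection{A necessary and sufficient condition}\label{s4.2}

\begin{theorem}\label{tcrit}
Let $A$ be a properly stratified algebra with a simple preserving duality, and let $n=\pd(T)$. Consider the left $A$-module $Y=\Ext^n_{A^{\mathrm{opp}}}(\Delta',A)$. For an arbitrary module $M$ of finite projective dimension the following conditions are equivalent:
\begin{enumerate}[(I)]
\item\label{c1} $\pd(M)=2n$.
\item\label{c2} $\dim_\Delta(M)=n$.
\item\label{c3} $\Hom_A(Y,M)\neq 0$.
\end{enumerate}
Hence $\fd(A)=2n$ if and only if some non-zero quotient of $Y$ embeds into a module of finite projective dimension. The same holds for $\Fd(A)$ and arbitrary modules.
\end{theorem}

\begin{proof}
By Corollary~\ref{cbounds} and \eqref{eqdual},
\[
2\dim_\Delta(M)\leq\pd(M)\leq\dim_\Delta(M)+n\leq 2n .
\]
So \eqref{c1} and \eqref{c2} are equivalent. By Corollary~\ref{cbounds}\eqref{b1}, condition \eqref{c2} means that $\Tor^A_n(\Delta',M)\neq 0$.

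Let $0\to Q_n\to Q_{n-1}\to\dots\to Q_0$ be the minimal projective resolution of $\Delta'$, with $Q_{-1}=0$, and put $Q_i^\vee=\Hom_{A^{\mathrm{opp}}}(Q_i,A)$. Then $Y$ is the cokernel of $Q_{n-1}^\vee\to Q_n^\vee$. Since $\Hom_A(Q_i^\vee,M)\cong Q_i\otimes_AM$, we obtain
\[
\Hom_A(Y,M)\cong\Ker(Q_n\otimes_AM\to Q_{n-1}\otimes_AM)=\Tor^A_n(\Delta',M).
\]
So \eqref{c2} and \eqref{c3} are equivalent.
\end{proof}

In particular, for \eqref{eqMP} it suffices that a single simple module $L(\mu)$ with $\Ext^n_A(L(\mu),\nabla)\neq 0$ embeds into a module of finite projective dimension.

\subsection{The case $\pd(T)\leq 1$}\label{s4.3}

If $\pd(T)=0$, then $\fd(A)=0$ by \eqref{eqchain}. For $\pd(T)=1$ the criterion reduces to linear algebra on $T$. One direction of this is the argument used for the counterexample in \cite[Section~4]{Ma}.

\begin{proposition}\label{pone}
Let $A$ be a properly stratified algebra with a simple preserving duality and $\pd(T)=1$. Then $\fd(A)=2$ if, for some $\lambda$, the kernels of all radical morphisms $T(\lambda)\to T$ have zero intersection. Otherwise $\fd(A)=1$.
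\end{proposition}

\begin{proof}
Every morphism in $\add(T)$ is a direct sum of an isomorphism and a radical morphism. So the stated condition means that $\add(T)$ contains a non-split monomorphism. By Theorem~\ref{tcrit}, we must show that this is equivalent to $\fd_\Delta(A)=1$.

The cokernel of such a monomorphism has finite projective dimension. It does not lie in $\F(\Delta)$, since $\Ext^1_A(\F(\Delta),T)=0$. Thus $\fd_\Delta(A)=1$.

Conversely, let $\dim_\Delta(M)=1$. Then $\Omega M\in\F(\Delta)$, so $\Omega M$ embeds into some $T_1\in\add(T)$ with cokernel in $\F(\Delta)$. Pushing out the sequence which defines $\Omega M$ gives an exact sequence $0\to T_1\to X\to M\to 0$ with $X\in\F(\Delta)$. It does not split, as $M\notin\F(\Delta)$. Embed $X$ into some $T_0\in\add(T)$. The composition $T_1\to T_0$ is a non-split monomorphism.
\end{proof}

This covers all algebras of our class with at most two simple modules.

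\section{Doubles of triangular algebras}\label{s5}

Let $D$ be an algebra with a complete set of primitive orthogonal idempotents $e_\lambda$, $\lambda\in\Lambda$, which satisfies the following conditions:
\begin{enumerate}[(D1)]
\item $e_\lambda De_\mu=0$ for $\lambda>\mu$;
\item the local algebras $B_\lambda=e_\lambda De_\lambda$ are commutative;
\item $De_\lambda$ is a free right $B_\lambda$-module for every $\lambda$.
\end{enumerate}
Then $D=B\oplus J$, where $B=\oplus_\lambda B_\lambda$ and $J=\oplus_{\lambda<\mu}e_\lambda De_\mu$. We regard $B_\lambda=e_\lambda D/e_\lambda J$ as a right $D$-module and denote its simple top by $S(\lambda)$. Let $D^*=B\oplus J^*$ be the opposite algebra, and let $x\mapsto x^*$ be the anti-isomorphism $D\to D^*$, which is the identity on $B$.

The free product of $D$ and $D^*$ over $B$ is the direct sum of $B$ and of all alternating tensor products of $J$ and $J^*$ over $B$. The ideal generated by $J^*J$ is the sum of those terms which contain $J^*\otimes_BJ$. We call the quotient by this ideal the \emph{double} $\Dbl(D)$ of $D$. Thus
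\begin{equation}\label{eqdouble}
\Dbl(D)=B\oplus J\oplus J^*\oplus(J\otimes_BJ^*)
=\bigoplus_{\lambda\in\Lambda}De_\lambda\otimes_{B_\lambda}e_\lambda D^* .
\end{equation}
For semisimple $B$ this is the dual extension of \cite{DX}.

The ideal generated by $J$ and $J^*$ is nilpotent with quotient $B$. So $\Dbl(D)$ is basic and the $e_\lambda$ remain primitive. The map $*$ extends to an anti-involution of $\Dbl(D)$ fixing all $e_\lambda$. Every $\Dbl(D)$-module restricts to $D$, and every $D$-module is the restriction of an $\Dbl(D)$-module on which $J^*$ acts as zero.

\begin{proposition}\label{pdouble}
The algebra $A=\Dbl(D)$ is properly stratified and has a simple preserving duality. Moreover:
\begin{enumerate}[(a)]
\item\label{d1} $\Delta(\lambda)=De_\lambda$, with $J^*$ acting as zero, and $\pd(\Delta(\lambda))$ equals the projective dimension of the right $D$-module $B_\lambda$.
\item\label{d2} For an arbitrary $A$-module $M$ we have $d_\lambda(M)=\sup\{i\,|\,\Tor^D_i(S(\lambda),M)\neq 0\}$. Hence $\dim_\Delta(M)=\pd({}_DM)$ and $\fd_\Delta(A)=\fd(D)$.
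\end{enumerate}
\end{proposition}

\begin{proof}
Let $V_\lambda$ be the sum of the terms of \eqref{eqdouble} with index at least $\lambda$. It is stable under multiplication by $D$ from the left and by $D^*$ from the right. As $J^*J=0$, we have $J^*De_\mu=J^*e_\mu\subset\sum_{\nu>\mu}e_\nu D^*$. Hence $J^*V_\lambda\subset V_{\lambda+1}$, and applying $*$ gives $V_\lambda J\subset V_{\lambda+1}$. So $V_\lambda$ is an ideal, and therefore $V_\lambda=I_\lambda$.

It follows that $I_\lambda/I_{\lambda+1}=De_\lambda\otimes_{B_\lambda}e_\lambda D^*$, with $J^*$ acting as zero from the left. Multiplying by $e_\lambda$ from the right gives $\Delta(\lambda)=De_\lambda$. By (D3), $e_\lambda D^*$ is free over $B_\lambda$, so $I_\lambda/I_{\lambda+1}$ is a direct sum of copies of $\Delta(\lambda)$. Thus ${}_AA\in\F(\Delta)$. The anti-involution gives the duality and the required filtration of $A_A$.

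By \eqref{eqdouble} and (D3), $A$ is a projective left $D$-module. Also $e_\lambda I_{\lambda+1}=e_\lambda JA$, so that $\Delta'(\lambda)=B_\lambda\otimes_DA$ and $\bDelta{}'(\lambda)=S(\lambda)\otimes_DA$. Flat base change yields
\[
\Tor^A_i(\Delta'(\lambda),M)\cong\Tor^D_i(B_\lambda,M),\qquad
\Tor^A_i(\bDelta{}'(\lambda),M)\cong\Tor^D_i(S(\lambda),M).
\]
The first isomorphism for $M=L$, together with \eqref{eqdual}, completes the proof of \eqref{d1}. The second one, together with Corollary~\ref{cbounds}, proves \eqref{d2}.
\end{proof}

\section{The possible values of $\fd(A)$}\label{s6}

For a direct product of algebras, each of the numbers $\fd_\Delta(A)$, $\pd(T)$ and $\fd(A)$ is the maximum over the factors. So the corrected conjecture of \cite{Ma} can only be expected for connected algebras. We show that even then these numbers satisfy no relations beyond \eqref{eqchain} and the obvious inequality $\pd(T)\leq\fd(A)$.

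\begin{theorem}\label{trange}
For non-negative integers $b$, $n$ and $f$ the following conditions are equivalent:
\begin{enumerate}[(I)]
\item\label{r1} There is a connected properly stratified algebra $A$ with a simple preserving duality such that $\fd_\Delta(A)=b$, $\pd(T)=n$ and $\fd(A)=f$.
\item\label{r2} $\max\{n,2b\}\leq f\leq n+b$.
\end{enumerate}
In \eqref{r1} one can choose $A$ to be a quadratic monomial algebra.
\end{theorem}

\begin{proof}
Corollary~\ref{cbounds} shows that \eqref{r1} implies \eqref{r2}. Assume \eqref{r2}. If $n=0$, take $A=\kk$. Let $n\geq 1$ and put $l=f-b$, so that $b\leq l\leq n$.

Consider the quiver formed by the path
\[
0\longrightarrow 1\longrightarrow\cdots\longrightarrow n
\]
and a loop at $0$. If $b\geq 1$, add a second path
\[
v_0\longrightarrow v_1\longrightarrow\cdots\longrightarrow v_b
\]
and an arrow from $v_0$ to the vertex $n-l+1\in\{1,\dots,n\}$. For $b=0$ all statements below about the vertices $v_j$ are to be omitted. Let $D$ be the path algebra modulo all paths of length two, with the order $v_0<\dots<v_b<0<\dots<n$. We have $De_0=B_0$, and $B_\lambda=\kk$ for $\lambda\neq 0$. So (D1)--(D3) hold, and $A=\Dbl(D)$ is a connected quadratic monomial algebra.

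The syzygy of $S(\lambda)$ is the direct sum of the $S(\mu)$ over all arrows $\lambda\to\mu$, and $\Omega B_0=S(1)$. Proposition~\ref{pdouble}\eqref{d1} therefore gives
\[
\pd(\Delta(j))=n-j\ \ (0\leq j\leq n),\qquad
\pd(\Delta(v_j))=b-j\ \ (1\leq j\leq b),
\]
and $\pd(\Delta(v_0))=\max\{b,l\}=l$. In particular, $\pd(T)=n$.

We now prove the upper bounds. Let $M$ be an $A$-module of finite projective dimension, so that also $\pd({}_DM)<\infty$. For $i\geq 1$ we have
\[
\Tor^D_{i+1}(S(0),M)\cong\Tor^D_i(S(0),M)\oplus\Tor^D_i(S(1),M).
\]
The left hand side vanishes for large $i$. By descending induction, both summands vanish for all $i\geq 1$. Since $S(j)=\Omega^{j-1}S(1)$ for $1\leq j\leq n$, we obtain $d_j(M)\leq 0$ for $0\leq j\leq n$. Further, $d_{v_j}(M)\leq b-j$ for $j\geq 1$. From $\Omega S(v_0)=S(v_1)\oplus S(n-l+1)$ we then get $d_{v_0}(M)\leq b$. So $\dim_\Delta(M)\leq b$, and Corollary~\ref{cbounds}\eqref{b2} gives
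\[
\pd(M)\leq\max\{n,\,b+l,\,2b-2\}=f .
\]

If $b=0$, then $f=n$ and the module $T$ attains both bounds. If $b\geq 1$, take $M=L(v_b)$. Its minimal projective resolution over $D$ is
\[
0\to De_{v_0}\to De_{v_1}\to\dots\to De_{v_b}\to M\to 0 .
\]
Hence $d_{v_j}(M)=b-j$ for $0\leq j\leq b$, and $d_\lambda(M)=-\infty$ for all other $\lambda$. In particular, $\dim_\Delta(M)=b$. Apply Proposition~\ref{pkey} with $X=L'$. We have $s_{v_0}=b+l=f$, and $s_{v_j}=2(b-j)\leq f-2$ for $j\geq 1$. Therefore $\pd(M)=f$.
\end{proof}

The smallest triple with $f<n+b$ is $(b,n,f)=(1,2,2)$, and it already disproves the corrected conjecture. The triples $(b,b,2b)$ and $(b,n,n+b)$ show that every pair $b\leq n$ occurs, which answers Question~1 of \cite[Section~6]{Ma} for algebras with duality.

\section{$\fd(A)$ is not computable}\label{s7}

The main result of this section relates the criterion of Theorem~\ref{tcrit} to representations of finitely presented algebras.

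\begin{theorem}\label{tgamma}
To every finite presentation of a $\kk$-algebra $\Gamma$ one can associate a connected properly stratified algebra $A_\Gamma$ with a simple preserving duality, three simple modules and $\pd(T)=2$, such that:
\begin{enumerate}[(a)]
\item\label{g1} $\fd(A_\Gamma)=4$ if and only if $\Gamma$ has a non-zero finite-dimensional module.
\item\label{g2} $\Fd(A_\Gamma)=4$ if and only if $\Gamma\neq 0$.
\item\label{g3} If $\Gamma\neq 0$, then $\fd(A_\Gamma)\geq 3$.
\end{enumerate}
If the presentation has coefficients in the prime field, then an algorithm produces from it a multiplication table of $A_\Gamma$ over the prime field.
\end{theorem}

The construction has two steps. The first expresses being a $\Gamma$-module as freeness over a local algebra. The second expresses this freeness as finiteness of a projective dimension.

\subsection{From $\Gamma$-modules to free modules}\label{s7.1}

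After introducing new generators for products, we may assume that $\Gamma$ has generators $x_1,\dots,x_r$ and relations
\[
\sum_{i,j=0}^rc^{(p)}_{ij}x_ix_j=0,\qquad p=1,\dots,q,\qquad\text{where }x_0=1 .
\]
Following \cite{NRS}, let $E$ be the algebra with vertex idempotents $\varepsilon_0,\varepsilon_1,\varepsilon_2$, arrows $u_i\in\varepsilon_1E\varepsilon_0$ and $w_i\in\varepsilon_2E\varepsilon_1$ for $0\leq i\leq r$, and relations
\[
w_0u_i=w_iu_0,\qquad\sum_{i,j=0}^rc^{(p)}_{ij}w_iu_j=0 .
\]
This algebra is finite-dimensional. Put $B_1=\kk[t]/(t^3)$. The homomorphism $B_1\to E$, $t\mapsto u_0+w_0$, makes every $E$-module a $B_1$-module.

\begin{lemma}\label{lfree}
The algebra $\Gamma$ has a non-zero arbitrary module if and only if $E$ has a non-zero arbitrary module which is free over $B_1$. The same holds for finite-dimensional modules.
\end{lemma}

\begin{proof}
Let $Z$ be an arbitrary $E$-module and $Z_j=\varepsilon_jZ$. We have the maps $u_0:Z_0\to Z_1$ and $w_0:Z_1\to Z_2$. If they are bijective, then $Z$ is free over $B_1$. Conversely, if $Z$ is free, then the kernel $\Ker u_0\oplus\Ker w_0\oplus Z_2$ of $t$ coincides with $t^2Z=w_0u_0Z_0$. This forces $u_0$ and $w_0$ to be bijective.

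In this case put $x_i=u_0^{-1}u_i\in\End_\kk(Z_0)$. The first relations of $E$ give $w_i=w_0u_0x_iu_0^{-1}$, and so $w_iu_j=w_0u_0x_ix_j$. The remaining relations now say that $Z_0$ is a $\Gamma$-module. Conversely, a $\Gamma$-module $V$ gives the $E$-module with $Z_0=Z_1=Z_2=V$ on which $u_i$ and $w_i$ act as $x_i$.
\end{proof}

\subsection{From free modules to finite projective dimension}\label{s7.2}

Let $g_1,\dots,g_h$ be the vertex idempotents and the arrows of $E$. Let $K$ be the path algebra of the quiver with vertices $2$ and $3$ and arrows $v_0,\dots,v_h$ from $2$ to $3$. For an arbitrary $K$-module $N$ define a complex $\mathcal{C}(N)$, placed in degrees $1$ and $0$, by
\[
\partial:\Hom_\kk(E,e_3N)\longrightarrow\Hom_\kk(E,e_2N)^h,\qquad
(\partial\varphi)_i(y)=v_i\varphi(y)-v_0\varphi(g_iy).
\]
It is a complex of left $E$-modules for the action $(a\varphi)(y)=\varphi(ya)$. Put $Z(N)=\Ker\partial$.

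The complex $\mathcal{C}(K)$ consists of $E$-$K$-bimodules which are projective over $K$, and $\mathcal{C}(N)\cong\mathcal{C}(K)\otimes_KN$. We have $Z(K)=0$, because $e_3K=\kk e_3$ and the arrows $v_0$ and $v_1$ are linearly independent. So $\mathcal{C}(K)$ is a projective resolution over $K$ of the $E$-$K$-bimodule $W=H_0(\mathcal{C}(K))$. This resolution is minimal, and hence $\pd(W_K)=1$. Define
\[
D=\begin{pmatrix}B_1&W\\0&K\end{pmatrix},\qquad A_\Gamma=\Dbl(D),
\]
where $e_1$ is the identity of $B_1$. Since $De_1=B_1$ and $B_2=B_3=\kk$, conditions (D1)--(D3) hold.

As $(e_2+e_3)D=K$, projective right $K$-modules are projective over $D$. The right $D$-modules $B_3=S(3)$ and $B_2=S(2)$ have projective dimensions $0$ and $1$. The exact sequence of $B_1$-$D$-bimodules
\begin{equation}\label{eqres}
0\to\mathcal{C}(K)_1\to\mathcal{C}(K)_0\to e_1D\to B_1\to 0
\end{equation}
is a minimal projective resolution of $B_1$ over $D$. By Proposition~\ref{pdouble}, the modules $\Delta(1)$, $\Delta(2)$ and $\Delta(3)$ over $A_\Gamma$ have projective dimensions $2$, $1$ and $0$ respectively.

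\begin{lemma}\label{lpdtwo}
There is an arbitrary $D$-module of projective dimension $2$ if and only if $E$ has a non-zero arbitrary module which is free over $B_1$. The same holds for finite-dimensional modules.
\end{lemma}

\begin{proof}
Let $M$ be an arbitrary $D$-module and $N=(e_2+e_3)M$. By \eqref{eqres}, the complex $\mathcal{M}=B_1\otimes^{\mathbf{L}}_DM$ of $B_1$-modules is the cone of a morphism $\mathcal{C}(N)\to e_1M$. On $H_0$ this morphism is the multiplication map $\mu:W\otimes_KN\to e_1M$.

The homomorphism $B_1\to E$ factors through the path algebra of the quiver formed by the three vertices of $E$ and the arrows $u_0$ and $w_0$. This path algebra is hereditary, so every bounded complex over it is isomorphic in the derived category to the sum of its shifted homology modules. Restricting to $B_1$, we obtain $\mathcal{C}(N)\cong Z(N)[1]\oplus(W\otimes_KN)$ in the derived category of $B_1$. There every morphism $Z(N)[1]\to e_1M$ is zero. Hence
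\begin{equation}\label{eqsplit}
\mathcal{M}\cong Z(N)[2]\oplus\Cone(\mu),
\end{equation}
and $\Cone(\mu)$ has homology only in degrees $0$ and $1$. Note also that
\begin{equation}\label{eqtor}
\Tor^D_i(S(1),M)\cong H_i(\kk\otimes^{\mathbf{L}}_{B_1}\mathcal{M}),
\end{equation}
while $\Tor^D_i(S(2)\oplus S(3),M)=0$ for $i\geq 2$.

Suppose that $\pd(M)=2$. By \eqref{eqtor}, $\hd(\kk\otimes^{\mathbf{L}}_{B_1}\mathcal{M})=2$. Lemma~\ref{lapp}, applied to a free resolution of $\mathcal{M}$ and $\mathcal{Y}=B_1$, gives $\hd(\mathcal{M})=2$. So $Z(N)\neq 0$ by \eqref{eqsplit}. By \eqref{eqsplit} and \eqref{eqtor}, we also have $\Tor^{B_1}_1(\kk,Z(N))=0$. Thus the $E$-module $Z(N)$ is free over $B_1$. It is finite-dimensional if $M$ is.

Conversely, let $Z\neq 0$ be an arbitrary $E$-module which is free over $B_1$. Define $N$ by $e_2N=e_3N=Z$, with $v_0$ acting as the identity and $v_i$ acting as $g_i$ for $i\geq 1$. The $g_i$ generate $E$, so $Z(N)=\Hom_E(E,Z)\cong Z$. Let $M$ be the $D$-module with $(e_2+e_3)M=N$, $e_1M=W\otimes_KN$ and $\mu$ the identity. Then $\mathcal{M}\cong Z[2]$, and \eqref{eqtor} gives $\pd(M)=2$. If $Z$ is finite-dimensional, then so is $M$.
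\end{proof}

\begin{proof}[Proof of Theorem~\ref{tgamma}]
We have seen that $A_\Gamma$ is properly stratified with a duality, three simple modules and $\pd(T)=2$. It is connected since $W\neq 0$. By Theorem~\ref{tcrit} and Proposition~\ref{pdouble}\eqref{d2}, an arbitrary $A_\Gamma$-module has projective dimension $4$ if and only if its restriction to $D$ has projective dimension $2$. So \eqref{g1} and \eqref{g2} follow from Lemmas~\ref{lfree} and \ref{lpdtwo}.

If $\Gamma\neq 0$, then $t^2$ is non-zero in $E$ by Lemma~\ref{lfree}. Hence the $B_1$-module $We_2=\Hom_\kk(E,\kk)^h$ contains a copy of $B_1$. This gives an embedding of $\Delta(1)=B_1$ into $\Delta(2)=De_2$. As $\pd(\Delta(1))=2>\pd(\Delta(2))$, the cokernel has projective dimension $3$, proving \eqref{g3}.

Finally, once the relations have been made quadratic, the multiplication tables of $E$, $D$ and $A_\Gamma$ are obtained by Gaussian elimination over any subfield containing the coefficients of the presentation.
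\end{proof}

\subsection{Consequences}\label{s7.3}

We use three results from group theory. No algorithm decides whether a finitely presented group has a non-trivial finite quotient, see \cite[Theorem~A]{BW}. No algorithm decides whether a finitely presented group is trivial (the Adian--Rabin theorem, see \cite{Ra}). Every finitely generated linear group is residually finite, see \cite{Mal}.

\begin{corollary}\label{cundec}
Consider the class of connected properly stratified algebras with a simple preserving duality, three simple modules and $\pd(T)=2$.
\begin{enumerate}[(a)]
\item\label{u1} No algorithm decides, from a multiplication table over the prime field of an algebra $A$ in this class, whether $\fd(A)=2\pd(T)$. The same holds for $\Fd(A)$.
\item\label{u2} The class contains an algebra $A$ with $\fd(A)=3$ and $\Fd(A)=4$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $G$ be a finitely presented group with generators $a_1,\dots,a_p$. Let $\Gamma$ be the algebra obtained from $\kk G$ by freely adjoining elements $y_{ij}$ and $z_{ij}$, for $1\leq i\leq p$ and $j=1,2$, subject to the relation
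\begin{equation}\label{eqgroup}
\sum_{i,j}y_{ij}(a_i-1)z_{ij}=1 .
\end{equation}
The group $G$ acts non-trivially on every non-zero arbitrary $\Gamma$-module. So $\Gamma\neq 0$ implies $G\neq 1$. If there is such a module of finite dimension, then $G$ has a non-trivial linear quotient, and hence a non-trivial finite quotient.

Conversely, let $Q$ be a non-trivial quotient of $G$ and $V=\kk Q$. Choose $a_i$ with non-trivial image in $Q$. On the span of an orbit of $a_i$ of finite size $o\geq 2$, the operator $a_i-1$ has rank $o-1\geq o/2$. On the span of an infinite orbit it is injective. We can therefore write $V=V_1\oplus V_2$, where each $\dim V_j$ is at most the rank of $a_i-1$ on $V$. The projection onto $V_j$ then has the form $y_{ij}(a_i-1)z_{ij}$ for some linear operators $y_{ij}$ and $z_{ij}$ on $V$. Letting the other adjoined generators act as zero, we satisfy \eqref{eqgroup}. So $V$ is a non-zero $\Gamma$-module, and it is finite-dimensional if $Q$ is finite.

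By Theorem~\ref{tgamma}, $\fd(A_\Gamma)=4$ if and only if $G$ has a non-trivial finite quotient, and $\Fd(A_\Gamma)=4$ if and only if $G\neq 1$. This proves \eqref{u1}.

For \eqref{u2}, take $\Gamma=\kk\langle x,y,z,u\rangle/(xy-1,\,xz,\,uz-1)$. It acts on any vector space $V\cong V\oplus V$, with $y,z$ the two inclusions and $x,u$ the two projections. So $\Gamma\neq 0$. On a finite-dimensional module $x$ is invertible, hence $z=0$, and hence the module is zero. Now apply Theorem~\ref{tgamma}.
\end{proof}

In particular, neither the little nor the big finitistic dimension of a finite-dimensional algebra can be computed by an algorithm.

\section{Examples}\label{s8}

\subsection{Theorem~\ref{tmain} beyond properly stratified Ringel duals}\label{s8.1}

Let $B_1=\kk[x,z]/(x,z)^2$ and $B_2=\kk[y]/(y^2)$. Let $W=B_1/(z)\oplus B_1/(x)$, with generators $w_1$ and $w_2$, and let $y$ act on $W$ from the right as $x+z$. Then $W$ is free over $B_2$. Put
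\[
D=\begin{pmatrix}B_1&W\\0&B_2\end{pmatrix},\qquad A=\Dbl(D).
\]
The assignment $1\mapsto w_1+w_2$ embeds $\Delta(1)=B_1$ into $\Delta(2)=W\oplus B_2$, and the image contains $Wy$. So the cokernel has finite projective dimension, and the class of $y$ spans a copy of $L(2)$ in it. Since $L(1)\subset\Delta(1)$, Theorem~\ref{tmain} applies and gives $\fd(A)=2\pd(T)=2$.

The Ringel dual of $A$ is not properly stratified. Otherwise, by \cite[Corollary~2 and Lemma~7]{FM}, there would be a non-zero module $N$ of finite projective dimension filtered by $\bnabla(2)$. The subspace $JN\subset e_1N$ is a submodule, because $J^*J=0$. The socle of $N$ involves only $L(2)$, so $JN=0$. Hence $e_2N\neq 0$ is a direct summand of ${}_DN$ and has finite projective dimension over $D$. It is then free over $B_2$, so its syzygy over $D$ is a non-zero direct sum of copies of $W$. But $W$ is not free over the local algebra $B_1=De_1$, so it has infinite projective dimension, a contradiction.

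\subsection{The numerical condition in Theorem~\ref{tmain} is needed}\label{s8.2}

Let $A$ be the path algebra of the quiver $\bullet\to\bullet\to\bullet$, with any order in which the middle vertex $\lambda$ is the smallest. Then $A$ is quasi-hereditary, and $\Delta(\lambda)=\nabla(\lambda)=L(\lambda)$ is neither projective nor injective. So $s=s_\lambda=2$, whereas $\fd(A)=1$.

\subsection{A stratum-wise version of the conjecture also fails}\label{s8.3}

Let $b_\lambda$ be the supremum of $d_\lambda(M)$ over all modules $M$ of finite projective dimension. Corollary~\ref{cbounds}\eqref{b2} gives
\begin{equation}\label{eqlocal}
\fd(A)\leq\max_\lambda\big(b_\lambda+\pd(\Delta(\lambda))\big),
\end{equation}
which refines the middle inequality of \eqref{eqchain}. For the algebras constructed in Theorem~\ref{trange} this is an equality, so one might hope to repair the conjecture in this way. We show that \eqref{eqlocal} can be strict as well.

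Let $A_0$ be given by the quiver with vertices $1<2<3<4$, arrows $p:1\to 2$, $a:1\to 3$, $c:3\to 4$ and reversed arrows $p^*,a^*,c^*$, and by the relations
\[
p^*p=a^*a=c^*c=ac=c^*a^*=a^*pp^*a=0 .
\]
Put $A=A_0[z]/(z^2,ze_3,ze_4)$, where $z$ is central. The map $*$ extends to an anti-involution of $A$ fixing $z$. Listing the non-zero paths shows that $e_1A,\dots,e_4A$ have dimensions $14$, $8$, $6$ and $2$. The modules $\Delta'(1),\dots,\Delta'(4)$ have the bases
\[
\{e_1,ze_1\},\qquad\{e_2,p^*,ze_2,zp^*\},\qquad\{e_3,a^*,a^*p,a^*pp^*\},\qquad\{e_4,c^*\},
\]
and
\begin{gather*}
\Omega\Delta'(1)=pA\oplus aA\cong e_2A\oplus\Delta'(3),\qquad
\Omega\Delta'(2)=p^*aA\cong\Delta'(3),\\
\Omega\Delta'(3)=cA\cong e_4A=\Delta'(4).
\end{gather*}
So $A$ is properly stratified with a duality, and $\pd(\Delta(1))=\pd(T)=2$.

Let $U=a^*A$, which has the basis $\{a^*,a^*p,a^*pp^*\}$. Then
\[
\Omega U=ze_1A\oplus aA\oplus pp^*aA\cong U\oplus\Delta'(3)^2,\qquad
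\Omega^2L'(4)=\Omega L'(3)\cong e_4A\oplus U .
\]
Let $M$ have finite projective dimension. Descending induction, as in the proof of Theorem~\ref{trange}, shows that $\Tor^A_i(U,M)=\Tor^A_i(\Delta'(3),M)=0$ for all $i\geq 1$. Hence $\dim_\Delta(M)\leq 1$, $\pd(M)\leq 3$ and $\Tor^A_3(L'(4),M)=0$. For $\nu\neq 4$ we have $c_\lambda(L'(\nu))\leq 1$ for all $\lambda$, since $\Omega^2\Delta\in\add(Ae_4)$. So $\Tor^A_3(L'(\nu),M)=0$ by Proposition~\ref{pkey}\eqref{key1}. We conclude that $\fd(A)=2$.

On the other hand, multiplication by $p^*$ embeds $\Delta'(1)$ into $\Delta'(2)$. Applying $*$ gives an embedding of $\Delta(1)$ into $\Delta(2)$. Its cokernel $M$ has finite projective dimension, and $\Tor^A_1(\Delta'(1),M)\cong B_1\neq 0$ by (F2). So $b_1+\pd(\Delta(1))=3>\fd(A)$.

\section{Appendix: A lemma on local algebras}\label{sapp}

\begin{lemma}\label{lapp}
Let $B$ be a local algebra. Let $\mathcal{X}$ be a complex of arbitrary free left $B$-modules, and let $\mathcal{Y}$ be a complex of arbitrary right $B$-modules. Assume that $d=\hd(\kk\otimes_B\mathcal{X})<\infty$ and $c=\hd(\mathcal{Y})<\infty$. Then $\hd(\mathcal{Y}\otimes_B\mathcal{X})=c+d$.
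\end{lemma}

\begin{proof}
Since $\rad B$ is nilpotent, $\mathcal{X}$ is the direct sum of a contractible complex and a minimal complex, that is, one whose differentials take values in the radical. So we may assume that $\mathcal{X}$ is minimal. Then $\mathcal{X}_i=0$ for $i>d$, and $\mathcal{X}_d\neq 0$ unless $d=-\infty$. If $c$ or $d$ equals $-\infty$, then $\mathcal{Y}\otimes_B\mathcal{X}$ is acyclic.

Otherwise consider the spectral sequence with $E^1_{ij}=H_j(\mathcal{Y})\otimes_B\mathcal{X}_i$ which converges to the homology of $\mathcal{Y}\otimes_B\mathcal{X}$. It vanishes for $i>d$ and for $j>c$. Hence there is no homology above degree $c+d$, and
\[
H_{c+d}(\mathcal{Y}\otimes_B\mathcal{X})\cong E^2_{dc}
=\Ker\big(H_c(\mathcal{Y})\otimes_B\mathcal{X}_d\to H_c(\mathcal{Y})\otimes_B\mathcal{X}_{d-1}\big).
\]
By minimality, this kernel contains $\soc(H_c(\mathcal{Y}))\otimes_B\mathcal{X}_d$, which is non-zero.
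\end{proof}

\begin{thebibliography}{AHLU2}

\bibitem[AHLU]{AHLU} I.~\'Agoston, D.~Happel, E.~Luk\'acs, L.~Unger, Standardly stratified algebras and tilting. J. Algebra 226 (2000), 144--160.

\bibitem[AHLU2]{AHLU2} I.~\'Agoston, D.~Happel, E.~Luk\'acs, L.~Unger, Finitistic dimension of standardly stratified algebras. Comm. Algebra 28 (2000), 2745--2752.

\bibitem[BW]{BW} M.~R.~Bridson, H.~Wilton, The triviality problem for profinite completions. Invent. Math. 202 (2015), 839--874.

\bibitem[CPS]{CPS} E.~Cline, B.~Parshall, L.~Scott, Stratifying endomorphism algebras. Mem. Amer. Math. Soc. 124 (1996), no.~591.

\bibitem[CM]{CM} T.~Cruz, R.~Marczinzik, On properly stratified Gorenstein algebras. J. Pure Appl. Algebra 225 (2021); arXiv:2101.11899.

\bibitem[DX]{DX} B.~Deng, C.~Xi, Quasi-hereditary algebras which are dual extensions of algebras. Comm. Algebra 22 (1994), 4717--4736.

\bibitem[Dl]{Dl} V.~Dlab, Properly stratified algebras. C. R. Acad. Sci. Paris S\'er. I Math. 331 (2000), 191--196.

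\bibitem[FM]{FM} A.~Frisk, V.~Mazorchuk, Properly stratified algebras and tilting. Proc. London Math. Soc. (3) 92 (2006), 29--61. Numbering as in arXiv:math/0502238.

\bibitem[HZ]{HZ} B.~Huisgen-Zimmermann, Homological domino effects and the first finitistic dimension conjecture. Invent. Math. 108 (1992), 369--383.

\bibitem[HNS]{HNS} B.~Huisgen-Zimmermann, Z.~Nazemian, M.~Saor\'in, Contravariant finiteness and iterated strong tilting. arXiv:2111.09181.

\bibitem[Ko]{Ko} S.~K\"onig, On the global dimension of quasi-hereditary algebras with triangular decomposition. Proc. Amer. Math. Soc. 124 (1996), 1993--1999.

\bibitem[Mal]{Mal} A.~I.~Mal'cev, On isomorphic matrix representations of infinite groups. Mat. Sbornik 8 (1940), 405--422.

\bibitem[Ma]{Ma} V.~Mazorchuk, On finitistic dimension of stratified algebras. Algebra Discrete Math. 2004, no.~3, 77--88; arXiv:math/0603179.

\bibitem[MO]{MO} V.~Mazorchuk, S.~Ovsienko, Finitistic dimension of properly stratified algebras. Adv. Math. 186 (2004), 251--265.

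\bibitem[MP]{MP} V.~Mazorchuk, A.~Parker, On the relation between finitistic and good filtration dimensions. Comm. Algebra 32 (2004), 1903--1916.

\bibitem[NRS]{NRS} A.~Neeman, A.~Ranicki, A.~Schofield, Representations of algebras as universal localizations. Math. Proc. Cambridge Philos. Soc. 136 (2004), 105--117.

\bibitem[OA]{OA} OpenAI, An algebra of infinite little finitistic dimension. Preprint, September 2026, github.com/openai/math.

\bibitem[Ra]{Ra} M.~O.~Rabin, Recursive unsolvability of group theoretic problems. Ann. of Math. (2) 67 (1958), 172--194.

\bibitem[Sm]{Sm} S.~O.~Smal\o, The supremum of the difference between the big and little finitistic dimensions is infinite. Proc. Amer. Math. Soc. 126 (1998), 2619--2622.

\end{thebibliography}

\end{document}
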